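# Quenched fluctuations for Brownian motion in generalized Gaussian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u(t,x)=\mathbb E_x\exp\{\int_0^tV(B_s)\,ds\}$, where $B$ is a $d$-dimensional Brownian motion and $V$ is a generalized Gaussian field. Chen [*Ann. Probab.* **42** (2014) 576–622] found the leading term of $\log u(t,x)$ as $t\to\infty$. We continue the expansion down to its first random term, which has a Gumbel limit, and determine its almost sure oscillation. The results cover white and fractional noises, and Riesz-type covariances under a sharp logarithmic decay condition. For white noise and for Riesz kernels, every term of the expansion is identified.

## 1. Introduction

The parabolic Anderson equation $\partial_tu=\frac12\Delta u+Vu$, $u(0,\cdot)=1$, has the Feynman–Kac solution
$$u(t,x)=\mathbb E_x\exp\Big\{\int_0^tV(B_s)\,ds\Big\}.\tag{1.1}$$
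For a pointwise defined stationary Gaussian potential, Carmona and Molchanov [5] found the almost sure growth rate of $\log u(t,x)$, and Gärtner, König and Molchanov [12] found the second term. Chen [7] answered a question of [5] by obtaining the growth rate for potentials that exist only as distributions. The integral in (1.1) is then defined by mollifying $V$; see Lemma A.1.

Throughout, $V$ is a centered stationary generalized Gaussian field on $\mathbb R^d$ with covariance
$$\Gamma(f,g)=\mathbb E\langle V,f\rangle\langle V,g\rangle=\iint\gamma(x-y)f(x)g(y)\,dx\,dy=\int\hat f\,\overline{\hat g}\,d\mu .$$
We consider two settings.

**(R)** The function $\gamma$ is continuous off the origin, $\gamma(x)\sim c_\gamma|x|^{-\alpha}$ as $x\to0$ with $c_\gamma>0$ and $0<\alpha<2\wedge d$, and
$$\gamma(x)=o\big((\log|x|)^{-(4-2\alpha)/(4-\alpha)}\big)\qquad(|x|\to\infty).\tag{1.2}$$

**(F)** $\mu(d\xi)=c_\gamma\prod_j|\xi_j|^{\alpha_j-1}d\xi$, where $c_\gamma>0$, $\alpha_j>0$ and $\alpha=\sum_j\alpha_j<2$.

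Setting (R) is that of [7, Theorem 1.1] with (1.2) added. Setting (F) is fractional noise with Hurst indices $H_j=1-\alpha_j/2$. It contains the settings of [7, Theorems 1.3 and 1.4] and also allows an index below $1/2$.

Let $\Gamma_0$ be the form with kernel $c_\gamma|x|^{-\alpha}$ in (R), and let $\Gamma_0=\Gamma$ in (F). We call $V$ *self-similar* if $\Gamma=\Gamma_0$. Equip $\mathcal H=W^{1,2}(\mathbb R^d)$ with the inner product $(f,g)=\int(fg+\frac12\nabla f\cdot\nabla g)$ and norm $\|\cdot\|$. Set
$$\sigma^2=\sup_{\|g\|=1}\Gamma_0(g^2,g^2),\qquad\beta=\frac2{4-\alpha}\in\Big(\frac12,1\Big),\qquad I(h)=\frac{h^{1/\beta}}{2\sigma^2},$$
$$a(t)=(2d\sigma^2\log t)^\beta,\qquad b(t)=\frac{\beta a(t)}{d\log t},\qquad r_t=\frac{t\,b(t)}{\sqrt{2a(t)}}.$$
Thus $I(a(t))=d\log t$, $I'(a(t))=1/b(t)$ and $b(t)\to0$. By the variational identities in the Appendix of [7], Chen's three theorems read
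$$t^{-1}\log u(t,x)=(1+o(1))\,a(t)\qquad\text{a.s.}\tag{1.3}$$
Our aim is to reduce the error from $o(a(t))$ to $o(b(t))$, which is smaller by a factor $\log t$.

Write $Q_L=(-L/2,L/2)^d$, $U_R=\{|x|<R\}$ and $\omega_d=|U_1|$. For a bounded open set $D$, the principal eigenvalue is
$$\lambda(D)=\lambda_V(D)=\sup\Big\{\langle V,g^2\rangle-\tfrac12\|\nabla g\|_2^2:\ g\in W_0^{1,2}(D),\ \|g\|_2=1\Big\}.$$
Define
$$p_L(h)=\mathbb P\{\lambda(Q_L)>h\},\qquad N(h)=h^{-d}p_h(h),\qquad m(R)=\sup\{h\ge1:R^dN(h)\ge1\}.$$
We shall see that $m(R)\sim a(R)$. Let $G$ have the Gumbel law $\mathbb P\{G\le y\}=\exp(-e^{-y})$.

**Theorem 1.1.** *Assume (R) or (F). For every $x\in\mathbb R^d$, as $t\to\infty$,*
$$\frac{t^{-1}\log u(t,x)-m(r_t)}{b(t)}\ \xrightarrow{\ d\ }\ G+\log(d!\,\omega_d).$$

**Theorem 1.2.** *Assume (R) or (F). For every $x\in\mathbb R^d$, almost surely,*
$$\liminf_{t\to\infty}\frac{t^{-1}\log u(t,x)-m(r_t)}{b(t)\log\log t}=0,\qquad\limsup_{t\to\infty}\frac{t^{-1}\log u(t,x)-m(r_t)}{b(t)\log\log t}=1.$$

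Theorem 1.2 contains (1.3). Condition (1.2) is the analogue of Berman's condition [1], which is the case $\alpha=0$. It is sharp: with $O$ in place of $o$, Theorem 1.1 can fail for every choice of centering (Remark 4.2).

These two theorems require no knowledge of the maximizers for $\sigma^2$. Such knowledge allows us to compute the centering. For self-similar $V$, consider the following conditions.

**(H1)** There is a Schwartz function $\phi$ with $\|\phi\|=1$ and $\Gamma(\phi^2,\phi^2)=\sigma^2$. Whenever $\|g_n\|=1$ and $\Gamma(g_n^2,g_n^2)\to\sigma^2$, the distance in $\mathcal H$ from $g_n$ to $\{\pm\phi(\cdot-y):y\in\mathbb R^d\}$ tends to zero.

**(H2)** The operators on $\mathcal H$ given by $(Kf,g)=\sigma^{-2}\Gamma(\phi^2,fg)$ and $(Tf,g)=\sigma^{-2}\Gamma(\phi f,\phi g)$ satisfy $\ker(1-K-2T)=\operatorname{span}\{\partial_1\phi,\dots,\partial_d\phi\}$.

Let $\Lambda_{ij}=\sigma^{-2}\Gamma(\partial_i(\phi^2),\partial_j(\phi^2))$. Let $\mathcal D=\prod(1-\nu)$, where $\nu$ runs with multiplicity over the eigenvalues other than $1$ of $2(1-K)^{-1}T$ on $\phi^\perp$. Section 5 shows that
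$$C_*=(2\pi)^{-(d+1)/2}(\det\Lambda/\mathcal D)^{1/2}$$
is well defined, positive and finite.

**Theorem 1.3.** *Let $V$ be self-similar and satisfy (H1) and (H2). Then*
$$N(h)\sim C_*h^{d/2}(2I(h))^{(d-1)/2}e^{-I(h)}\qquad(h\to\infty).\tag{1.4}$$
*Consequently,*
$$\frac1t\log u(t,x)=a(t)+b(t)\Big\{\Big(\frac{d\alpha}{2(4-\alpha)}-\frac12\Big)\log\log t+c_0+G_t\Big\},\tag{1.5}$$
*where*
$$c_0=\log\Big[d!\,\omega_d\,C_*(2d)^{(d-1)/2}\Big(\frac{\beta(2d\sigma^2)^\beta}{\sqrt2\,d}\Big)^d\Big].$$
*Here $G_t\to G$ in distribution, and almost surely $\liminf G_t/\log\log t=0$ and $\limsup G_t/\log\log t=1$.*

**Corollary 1.4.** (i) *For white noise on $\mathbb R$, that is, $\gamma=\theta^2\delta_0$ with $\theta>0$,*
$$\frac1t\log u(t,x)=\frac{\theta^{4/3}}2\Big(\frac32\log t\Big)^{2/3}+\frac{\theta^{4/3}}{(12\log t)^{1/3}}\Big\{-\frac13\log\log t+\log\frac{2\theta^{4/3}}{12^{1/3}\pi}+G_t\Big\},$$
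*with $G_t$ as in Theorem 1.3.*

(ii) *The conclusions of Theorem 1.3 hold for every Riesz kernel $\gamma=c_\gamma|x|^{-\alpha}$, $0<\alpha<2\wedge d$. In particular they hold for the Newtonian-type potentials of [7, Corollary 1.2].*

Part (ii) uses uniqueness and nondegeneracy for the Choquard equation. These are classical for $(d,\alpha)=(3,1)$, and for the other values we rely on the recent preprint of Fan, Li and Zhang [11]. Nothing else here depends on [11]. We do not verify (H1) and (H2) for fractional noise with $d\ge2$ or with an index below $1/2$, so there the centering remains $m(r_t)$.

We now compare with earlier work. The first-order law (1.3) has been extended to rough noise on the line [6] and to renormalized planar white noise [16]. First-order eigenvalue asymptotics for white noise in $d\le3$ are in [14]. Renormalized models are not treated here. For white noise on the line, Riccati methods give Gumbel and Poisson limits for the eigenvalues [22, 9]. In that case Kim, Kim and Yi [15] recently obtained the exact eigenvalue tail, together with stable limits for averages of $u$ over intervals of length $e^{ct^3}$. On the lattice, expansions like (1.5) are due to van der Hofstad, Mörters and Sidorova [13] for independent Weibull potentials, and eigenvalue statistics for correlated Gaussian potentials are in [4]. To our knowledge, no term of $\log u(t,x)$ beyond the first was known in (R) or (F), even for white noise.

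The proof has four ingredients.

1. *Convexity.* The eigenvalue is convex in $V$, so Ehrhard's inequality lets us differentiate its logarithmic tail asymptotics. Such use of concavity is classical for a fixed Gaussian supremum [19]. We apply it uniformly over growing boxes, where it replaces a perturbative analysis. Centering by an eigenvalue tail follows Biskup and König [2].
2. *Comparison.* Chen used Slepian's lemma for a lower bound. We apply it in both directions, to whole families of test functions.
3. *Cost of travel.* Reaching distance $R$ costs $(1+o(1))R\sqrt{2a(t)}$ in the exponent. This reduces $\log u$ to a penalized maximum, as in the lattice works [13, 3]. The upper bound uses the exponential weights of Agmon and Davies [8].
4. *Laplace's method.* Formula (1.4) is a rigorous form of the expansion around an optimal potential introduced in physics by Halperin and Lax and by Zittartz and Langer [26]. Translations are handled by a count of Kac–Rice type.

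## 2. Gaussian supremum

A *cube* is a translate of some $Q_L$, and distances between cubes are taken in the maximum norm. The constants $c,C>0$ may change from line to line, and $\Phi$ is the standard normal distribution function. We use three classical inequalities [19, 24, 10].

- **Borell–TIS.** A bounded separable centered Gaussian process with variances at most $v$ satisfies $\mathbb P\{\sup>\mathbb E\sup+y\}\le e^{-y^2/2v}$ for $y>0$.
- **Slepian.** If centered Gaussian vectors $X,X'$ have equal variances and $\mathbb EX_iX_j\le\mathbb EX'_iX'_j$, then $\mathbb P\{X_i\le x_i\ \forall i\}\le\mathbb P\{X'_i\le x_i\ \forall i\}$ for all $(x_i)$.
- **Ehrhard.** For the standard Gaussian measure $P$ on $\mathbb R^n$, convex sets $A,A'$ and $0<s<1$, one has $\Phi^{-1}(P(sA+(1-s)A'))\ge s\Phi^{-1}(P(A))+(1-s)\Phi^{-1}(P(A'))$.

### 2.1. Logarithmic bounds

For $h\ge1$ let $V^h=h^{-\alpha/4}V(\cdot/\sqrt h)$, with covariance data $\Gamma^h,\gamma^h,\mu^h$. Put
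$$M^h(D)=\sup\{\langle V^h,g^2\rangle:g\in W_0^{1,2}(D),\ \|g\|=1\}.$$
As in [7], the substitution $g\mapsto h^{d/4}g(\sqrt h\,\cdot)$ gives
$$\{\lambda(D)>h\}=\{M^h(\sqrt hD)>\sigma\sqrt{2I(h)}\}.\tag{2.1}$$
In (F), $V^h$ has the law of $V$. In (R), for every $\varepsilon>0$,
$$|\gamma^h(x)-c_\gamma|x|^{-\alpha}|\le\varepsilon|x|^{-\alpha}+C_\varepsilon h^{-\alpha/2}.\tag{2.2}$$

**Lemma 2.1.** *We have $V=F-\Delta F$ for a stationary Gaussian field $F$ with $C^1$ paths. With $S(D)=\sup_D(|F|+|\nabla F|)$, for $R\ge2$ and $y>0$,*
$$\mathbb ES(U_R)\le C\sqrt{\log R},\qquad\mathbb P\{S(U_R)>C\sqrt{\log R}+y\}\le e^{-cy^2}.$$
*The same holds for $V^h$, uniformly in $h\ge1$. Almost surely $S(U_R)=O(\sqrt{\log R})$.*

*Proof.* We have $\mu^h(U_r)\le Cr^\alpha$ for $r,h\ge1$. In (F) this is scaling. In (R) it follows by integrating $\gamma^h$ against the normal density of variance $r^{-2}$ and using (2.2). Hence $\int(1+|\xi|^2)^{\delta-1}d\mu^h\le C$ for a fixed $0<\delta<1-\alpha/2$.

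It follows that $(1-\Delta)^{-1}V^h$ and its first derivatives have bounded variances, and mean square increments at most $C|x-y|^{2\delta}$. Dudley's entropy bound, Borell–TIS and the Borel–Cantelli lemma give the assertions. ∎

For $g\in W_0^{1,2}(D)$ we now have $\langle V,g^2\rangle=\int(Fg^2+2g\nabla F\cdot\nabla g)$, so
$$|\langle V,g^2\rangle|\le S(D)\big(\|g\|_2^2+2\|g\|_2\|\nabla g\|_2\big)\le2S(D)\|g\|^2.\tag{2.3}$$
The same representation gives $\Gamma(g^2,g^2)\le C\|g\|^4$, and likewise $\sigma<\infty$. By (2.2),
$$\sup_{\|g\|=1}|\Gamma^h(g^2,g^2)-\Gamma_0(g^2,g^2)|\to0\qquad(h\to\infty).\tag{2.4}$$
By (2.3) and Rellich's theorem, $\lambda(D)$ is attained at some $g_D\ge0$. If $D$ contains a unit cube, comparison with a fixed test function gives
$$\|\nabla g_D\|_2\le C(1+S(D)).\tag{2.5}$$

We also need the standard IMS localization bound. Let $L\ge2w>0$ and $Q^z=z+Q_L$ for $z\in(L-w)\mathbb Z^d$. There are Lipschitz functions $\chi_z$, vanishing off $Q^z$, with $\sum\chi_z^2=1$ and $\sum|\nabla\chi_z|^2\le Cw^{-2}$. Since $\sum|\nabla(\chi_zg)|^2=|\nabla g|^2+g^2\sum|\nabla\chi_z|^2$, every bounded function $f$ satisfies
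$$\lambda_{V+f}(D)\le\max_z\lambda_{V+f}(D\cap Q^z)+Cw^{-2}.\tag{2.6}$$

**Lemma 2.2.** *Let $f,g\in\mathcal H$ be supported in two cubes at distance at least $r$.*

(i) *If $r\ge\sqrt h$ and $\|f\|=\|g\|=1$, then $|\Gamma^h(f^2,g^2)|\le Ch^{-c}$.*

(ii) *There are numbers $0<\varepsilon_R=o(b(R))$ such that $|\Gamma(f^2,g^2)|\le\varepsilon_R^2$ whenever $r\ge R^{1/4}$, $\|f\|_2=\|g\|_2=1$ and $\|\nabla f\|_2,\|\nabla g\|_2\le\log R$.*

*Proof.* In (R) use (2.2) and (1.2), noting that $(4-2\alpha)/(4-\alpha)=2-2\beta$.

In (F), say the cubes are separated in the first coordinate. The covariance is a tensor product. Its first factor equals a constant, possibly zero, times $|x_1|^{-\alpha_1}$ off the origin. The remaining factor $\Gamma'$ is of type (F) in dimension $d-1$, or a constant if $d=1$. By Cauchy–Schwarz and the variance bound for $\Gamma'$,
$$|\Gamma(f^2,g^2)|\le Cr^{-\alpha_1}\iint|\Gamma'(f^2(x_1,\cdot),g^2(y_1,\cdot))|\,dx_1dy_1\le Cr^{-\alpha_1}\|f\|^2\|g\|^2.$$
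Both claims follow. ∎

**Lemma 2.3.** *Fix $n\ge1$ and $0<\delta<1$, and let $h\to\infty$.*

(i) *Uniformly over cubes $D_1,\dots,D_n$ of side at most $h^2$ at mutual distance at least $1$,*
$$\mathbb P\{\lambda(D_i)>h\ \forall i\}\le e^{-(n+o(1))I(h)}.$$

(ii) *We have $\log p_L(h)=d\log L-(1+o(1))I(h)$, uniformly in the range*
$$1\le L^d\le e^{(1-\delta)I(h)}.\tag{2.7}$$

*Proof.* The sum $\sum_iM^h(\sqrt hD_i)$ is the supremum of a centered Gaussian process. Its mean is $O(\sqrt{\log h})$ by (2.3) and Lemma 2.1. The variances are at most $n\sigma^2+o(1)$ by (2.4) and Lemma 2.2(i). Now (2.1) and Borell–TIS give (i).

By (2.6), $p_L(h)\le CL^dp_2(h-C)$, which gives the upper bound in (ii). Testing (2.1) with a compactly supported near-maximizer for $\sigma^2$ gives $p_1(h)\ge e^{-(1+o(1))I(h)}$. The cube $Q_L$ contains $k\asymp L^d$ unit cubes at mutual distance at least $1$. By Bonferroni's inequality, (i) and (2.7),
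$$p_L(h)\ge kp_1(h)-k^2e^{-(2+o(1))I(h)}=(1-o(1))kp_1(h).\qquad∎$$

### 2.2. Consequences of Ehrhard's inequality

Lemma 2.3 determines $p_L(h)$ only up to a factor $e^{o(I(h))}$. Convexity nevertheless determines the ratios of its nearby values.

**Proposition 2.4.** *As $h\to\infty$ and $h'/h\to1$, uniformly in the range (2.7),*
$$\log\frac{p_L(h')}{p_L(h)}=-(1+o(1))I'(h)(h'-h).$$

*Proof.* The function $\psi_L=\Phi^{-1}(1-p_L)$ is concave. Indeed, $\lambda(Q_L)$ is a supremum of countably many affine functions of a Gaussian field. For a finite subfamily, the sublevel sets $A_h$ are convex and $sA_h+(1-s)A_{h'}\subset A_{sh+(1-s)h'}$. So Ehrhard's inequality applies, and concavity passes to the limit.

Take any sequence $(h,L)$ in the range (2.7) with $h\to\infty$ and $d\log L/I(h)\to\vartheta\in[0,1-\delta]$. Since $-\log(1-\Phi(z))\sim z^2/2$, Lemma 2.3(ii) gives
$$\frac{\psi_L(yh)}{\sqrt{2I(h)}}\to\sqrt{y^{1/\beta}-\vartheta}$$
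for all $y$ in a neighborhood of $1$. When concave functions converge to a differentiable limit on an open interval, their one-sided derivatives converge too. Taking right derivatives at $y=1$, we get
$$\psi_L(h)\psi_L'(h)\sim\frac{I(h)}{\beta h}=I'(h).$$
By Mills' ratio,
$$-(\log p_L)'(h)=\frac{\Phi'(\psi_L(h))}{1-\Phi(\psi_L(h))}\,\psi_L'(h)\sim I'(h).$$
Every sequence has a subsequence of the above kind, so this equivalence is uniform in (2.7). Apply it with $\delta/2$ and integrate from $h$ to $h'$. ∎

**Lemma 2.5.** *As $h\to\infty$, $p_L(h)\le(1+o(1))L^dN(h)$ uniformly in $L\ge h^2$. If also (2.7) holds, then $p_L(h)\sim L^dN(h)$ uniformly.*

*Proof.* Use (2.6) with cubes of side $h$ and $w=\sqrt h$. This gives $p_L(h)\le(1+o(1))(L/h)^dp_h(h-C/h)$. Since $I'(h)=o(h)$, Proposition 2.4 gives $p_h(h-C/h)\sim p_h(h)$. For the lower bound, repeat the Bonferroni argument with $\lfloor L/(h+1)\rfloor^d$ cubes of side $h$. ∎

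Taking $L=h^3$ in the last two results, we find
$$\log\frac{N(h')}{N(h)}=-(1+o(1))I'(h)(h'-h)+o(1)\qquad(h'/h\to1).$$
Also $\log N(h)\sim-I(h)$. Hence $m(R)\sim a(R)$ and $R^dN(m(R))\to1$. For $y=o(\log R)$ it follows that
$$R^dN\big(m(R)+yb(R)\big)=e^{-y+o(1+|y|)}.\tag{2.8}$$
If $\log s=o(\log R)$, we may take $y=(m(sR)-m(R))/b(R)$ and obtain
$$m(sR)=m(R)+b(R)\{d\log s+o(1+|\log s|)\}.\tag{2.9}$$

### 2.3. Eigenvalues on large balls

For large $R$ put $L=\sqrt R$ and $b=b(R)$. A *block* is a cube of side $L$ centered at a point of $(L+R^{1/4})\mathbb Z^d$. Given distinct blocks $D_1,\dots,D_n\subset U_{R^3}$ and levels $h_i\in[a(R^{3/4}),a(R^3)]$, define
$$\Pi(y)=\mathbb P\{\lambda(D_i)\le h_i+yb\ \forall i\},\qquad\Pi^*(y)=\prod_i\big(1-p_L(h_i+yb)\big),\qquad\Sigma=\sum_ip_L(h_i).$$

**Lemma 2.6.** *There are numbers $J_R\to\infty$ such that, for large $R$, all such blocks and levels, and all $y>0$,*
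$$\max\{\Pi(-y)-\Pi^*(y),\ \Pi^*(-y)-\Pi(y)\}\le3(1+\Sigma)e^{-J_Ry^2}+R^{-1}.$$

*Proof.* Let $V_i$ be independent copies of $V$, and let $\eta_0,\dots,\eta_n$ be standard normal variables, all independent. Put $\varepsilon=\varepsilon_R$. Let $(\xi_i)$ and $(\xi'_i)$ be the families $(\lambda_V(D_i))$ and $(\lambda_{V_i}(D_i))$, in either order. We claim that
$$\mathbb P\{\xi_i+\varepsilon\eta_i\le h_i\ \forall i\}\le\mathbb P\{\xi'_i+\varepsilon\eta_0\le h_i\ \forall i\}+R^{-2}.\tag{2.10}$$
Restrict each supremum to $\|\nabla g\|_2\le\log R$. By (2.5) and Lemma 2.1, this changes no eigenvalue outside an event of probability $2ne^{-c(\log R)^2}$.

Both events then say that a centered Gaussian process indexed by the pairs $(i,g)$ stays below $h_i+\frac12\|\nabla g\|_2^2$. Within a block the two processes have the same covariance. Between different blocks, the right covariance minus the left one is $\varepsilon^2\pm\Gamma(f^2,g^2)$, which is nonnegative by Lemma 2.2(ii). Slepian's inequality, extended to a countable dense index set, proves (2.10).

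The probability on the right of (2.10) is at most $\mathbb P\{\xi'_i\le h_i+yb\ \forall i\}+e^{-y^2b^2/2\varepsilon^2}$. The one on the left is at least
$$\mathbb P\{\xi_i\le h_i-yb\ \forall i\}-\sum_i\mathbb E[p_L(h_i-\varepsilon\eta_0);\ \varepsilon\eta_0>yb].$$
For $0\le\eta\le\log R$ we have $\varepsilon\eta=o(h_i)$, and $\varepsilon I'(h_i)\to0$. So Proposition 2.4 gives $p_L(h_i-\varepsilon\eta)\le e^\eta p_L(h_i)$. By Cauchy–Schwarz, the last sum is at most $\Sigma\,e^{1-y^2b^2/4\varepsilon^2}+ne^{-(\log R)^2/2}$. Take $J_R=b^2/4\varepsilon^2$. ∎

For $s,\kappa>0$ define
$$Y_R(s)=\frac{\lambda(U_{sR})-m(R)}{b(R)},\qquad\Psi_R(\kappa)=\sup\Big\{Y_R(s)-\kappa s:\ \frac1{\log R}\le s\le\sqrt{\log R}\Big\}.$$
By Lemma 2.5 and (2.8), for $s\ge1$ and $y=o(\log R)$,
$$\mathbb P\{Y_R(s)>y\}\le(2s)^de^{-y+o(1+|y|)}.\tag{2.11}$$

**Proposition 2.7.** *For $\kappa>0$ and $y\in\mathbb R$, $\ \mathbb P\{\Psi_R(\kappa)\le y\}\to\exp(-d!\,\omega_d\kappa^{-d}e^{-y})$ as $R\to\infty$.*

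*Proof.* We first show that for $0=s_0<s_1<\dots<s_k$ and $y_1\le\dots\le y_k$,
$$\mathbb P\{Y_R(s_j)\le y_j\ \forall j\}\to e^{-\vartheta},\qquad\vartheta=\omega_d\sum_j(s_j^d-s_{j-1}^d)e^{-y_j}.\tag{2.12}$$
Select the blocks contained in one of the annuli $U_{s_jR}\setminus U_{s_{j-1}R}$, and give them the corresponding level $m(R)+y_jb$. Lemma 2.5 and (2.8) give $\Sigma\to\vartheta$ and $\Pi^*(y)\to\exp(-\vartheta e^{-y})$ for every $y$. By Lemma 2.6, $\Pi(y)$ has the same limit. The probability in (2.12) is at most $\Pi(0)$.

For the converse, apply (2.6) to each $U_{s_jR}$ with small cubes of side $\ell=(\log R)^2$ and $w=\ell/2$. The error is $o(b)$. Only $o((R/\ell)^d)$ small cubes meet $U_{s_kR}$ without lying in a selected block. Each has eigenvalue above $m(R)+(y_1-1)b$ with probability $O((\ell/R)^d)$. A selected block meeting $U_{s_jR}$ has level at most $m(R)+y_jb$. So the probability in (2.12) is at least $\Pi(-y)-o(1)$ for every $0<y<1$. This proves (2.12).

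Now fix integers $A,n$. Since $Y_R$ is nondecreasing, the part $s\le A$ of the supremum $\Psi_R(\kappa)$ is within $\kappa/n$ of $\max_{1\le j\le An}\{Y_R(j/n)-\kappa j/n\}$. Apply (2.12) with $s_j=j/n$ and $y_j=y+\kappa j/n$. Then $\vartheta$ is a Riemann sum for $e^{-y}\int_{U_A}e^{-\kappa|z|}dz$. By (2.11), the part $s>A$ exceeds $y$ with probability at most $C\sum_{j\ge A}j^de^{-\kappa j/2}$. Let $n\to\infty$ and then $A\to\infty$, and use $\int e^{-\kappa|z|}dz=d!\,\omega_d\kappa^{-d}$. ∎

**Proposition 2.8.** *Fix $\kappa>0$. Almost surely $\lambda(U_R)\sim a(R)$,*
$$\limsup_{R\to\infty}\frac{\Psi_R(\kappa)}{\log\log R}=1,\qquad\liminf_{R\to\infty}\frac{\Psi_R(\kappa)}{\log\log R}\ge0,\tag{2.13}$$
*and, for large $R$, $Y_R(s)-\kappa s\le\Psi_R(\kappa)$ whenever $1/\log R\le s\le(\log R)^2$.*

*Proof.* We first prove (2.13) with $Y_R(1)$ in place of $\Psi_R(\kappa)$. By monotonicity of $\lambda(U_R)$ and (2.9), it suffices to consider $R_k=e^k$. Fix $0<\delta<1/2$.

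By (2.11), $\mathbb P\{Y_{R_k}(1)>(1+\delta)\log k\}\le k^{-1-\delta+o(1)}$. This is summable, so the upper limit is at most $1$.

Next apply Lemma 2.6 with $R=R_k$, all blocks in $U_R$, $y=\delta\log k$ and $h_i=m(R)-2yb$. Then $\Sigma=k^{2\delta+o(1)}$ and $\Pi^*(y)\le\exp(-k^{\delta+o(1)})$. So $\mathbb P\{Y_{R_k}(1)\le-3\delta\log k\}\le\Pi(-y)$ is summable, and the lower limit is at least $0$.

Finally take $R=R_n$ and $y=\sqrt{\log n}$. For $n<k\le2n$, give the blocks in $U_{R_k}\setminus U_{R_{k-1}}$ the level $m(R_k)+(1-\delta)b(R_k)\log n$. By Lemma 2.5 and (2.8), each annulus contributes $n^{-1+\delta+o(1)}$ to $\Sigma$, also after shifting the levels by $yb$. Hence $\Sigma=n^{\delta+o(1)}$ and $\Pi^*(y)\to0$, and Lemma 2.6 gives $\Pi(-y)\to0$. With probability tending to one, some $k\in(n,2n]$ therefore has $Y_{R_k}(1)\ge(1-2\delta)\log k$. So this happens infinitely often almost surely, and the upper limit is $1$.

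In particular $\lambda(U_R)\sim a(R)$. Applying the upper limit at radius $sR$ and using (2.9), we get
$$Y_R(s)\le(1+o(1))\log\log R+2d\log s$$
uniformly in $1\le s\le(\log R)^2$. Also $Y_R(s)\le Y_R(1)$ for $s\le1$, and $\Psi_R(\kappa)\ge Y_R(1)-\kappa$. These three bounds give the remaining assertions. ∎

## 3. Upper bounds

By stationarity we take $x=0$. In this section and the next, write $r=r_t$, $a=a(t)$, $b=b(r_t)$ and
$$\Xi_t=\frac{t^{-1}\log u(t,0)-m(r)}b.$$
Note that $r\asymp t(\log t)^{\beta/2-1}$, $b\sim b(t)$ and $r\sqrt{2a}\sim tb$. Constants may now depend on the realization of $V$. Write $A_t=\int_0^tV(B_s)\,ds$, let $\tau_R$ be the exit time from $U_R$, and put
$$P_t^Rf(x)=\mathbb E_x[e^{A_t}f(B_t);\ \tau_R>t].$$

**Proposition 3.1.** *For $0<\kappa<1$, almost surely $\Xi_t\le\Psi_r(\kappa)+o(1)$ as $t\to\infty$.*

*Proof.* Choose $\varepsilon>0$ with $\sqrt{1-2\varepsilon}>\kappa$.

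*Step 1: negligible paths.* For $R=2^kt\log t$, $k\ge0$, Cauchy–Schwarz and Lemma A.1(i) give
$$\mathbb E_0[e^{A_t};\ \tau_R\le t<\tau_{2R}]\le\exp\{-c4^kt(\log t)^2+Ct(\log t+k)\}.$$
Summing over $k$, we get for large $t$
$$\mathbb E_0[e^{A_t};\ \tau_{t\log t}\le t]\le1.\tag{3.1}$$
Call a path *regular* if $|B_s-B_{s'}|\le t^{2/3}$ whenever $s,s'\le t$ and $|s-s'|\le1$. Irregular paths have probability at most $Cte^{-ct^{4/3}}$. By the same argument, those with $\tau_{t\log t}>t$ contribute at most $1$.

*Step 2: high cubes are sparse.* Let $n=\lceil\log t\rceil$. Consider the cubes $z+Q_{2n}$, $z\in n\mathbb Z^d$, that meet $U_{e^{2n}}$. Call one *high* if its eigenvalue exceeds $\varepsilon a(e^{n-1})$. Fix an integer $k_0>2\varepsilon^{-1/\beta}$.

Among any $3^dk_0$ of these cubes, $k_0$ are at mutual distance at least $1$. There are at most $e^{2dn}n^C$ such $k_0$-tuples that meet a common ball of radius $n^2$. By Lemma 2.3(i), each consists of high cubes with probability at most $\exp\{-(k_0+o(1))\varepsilon^{1/\beta}dn\}$. By Borel–Cantelli, for large $n$ every ball of radius $n^2$ meets at most $3^dk_0$ high cubes.

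*Step 3: the weight.* Let $\rho(x)$ be the infimum, over polygonal paths from $0$ to $x$, of the length spent outside the high cubes. Then $\rho$ is $1$-Lipschitz and constant on each high cube. Moreover,
$$(1-C/n)|x|-n^2\le\rho(x)\le|x|.\tag{3.2}$$
To see the lower bound, cut a path at its successive exits from balls of radius $n^2$, each centered at the previous exit point. This gives at least $\lfloor|x|/n^2\rfloor$ complete pieces. Along each piece the distance from the center takes every value in $[0,n^2]$. High cubes account for a set of values of measure at most $Cn$, so the piece has length at least $n^2-Cn$ outside them.

Put $\theta=\sqrt{2(1-2\varepsilon)a}$, and let $r/\log r\le R\le t^2$. Apply (2.6) with the cubes of Step 2 and $f=\theta^2|\nabla\rho|^2/2$. A high cube contributes at most $\lambda(U_R)$, since $f=0$ there. Any other cube contributes at most $\varepsilon a+\theta^2/2=(1-\varepsilon)a$, which is less than $\lambda(U_R)$ by Proposition 2.8. Lemma A.1(iii) therefore gives
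$$\|e^{-\theta\rho}P_s^Re^{\theta\rho}\|_{2\to2}\le\exp\{s(\lambda(U_R)+Cn^{-2})\},\qquad s\ge0.\tag{3.3}$$

*Step 4: decomposition by distance.* Let $R_k=kr/\log r$, for $k$ up to the first index with $R_k\ge t\log t$. All these radii are at most $r(\log r)^2$. A regular path with $\tau_{R_{k-1}}\le t<\tau_{R_k}$ satisfies $|B_1|\le t^{2/3}$, and $|B_j|\ge R_{k-1}-t^{2/3}$ for some integer $1\le j\le t$.

For given $k\ge1$ and $j$, the Markov property bounds the contribution of these paths by $P_1^{R_k}f_{k,j}(0)$, where
$$f_{k,j}=\mathbf 1_{\{|x|\le t^{2/3}\}}\,P_{j-1}^{R_k}\big(\mathbf 1_{\{|x|\ge R_{k-1}-t^{2/3}\}}P_{t-j}^{R_k}1\big).$$
Cauchy–Schwarz and Lemma A.1(i) give $P_1^{R_k}f_{k,j}(0)\le t^C\|f_{k,j}\|_2$. By (3.2) and (3.3), the logarithm of this bound is at most
$$t\lambda(U_{R_k})-(1-C/n)\theta R_{k-1}+O(tn^{-2}+\theta t^{2/3}).$$
The last term is $o(tb)$, and so is $\theta(R_k-R_{k-1})$. With $s=R_k/r$, the whole expression is thus at most
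$$tm(r)+tb\{Y_r(s)-\kappa s+o(1)\}\le tm(r)+tb\{\Psi_r(\kappa)+o(1)\},$$
uniformly in $k$ and $j$, by Proposition 2.8. There are at most $t^2$ pairs $(k,j)$. The right side tends to infinity, so the paths of Step 1 do not affect the bound. ∎

## 4. Lower bounds

**Proposition 4.1.** *For $\kappa>1$, almost surely $\Xi_t\ge\Psi_r(\kappa)-o(1)$ as $t\to\infty$.*

*Proof.* Let $R=sr$ with $1/\log r\le s\le\sqrt{\log r}$, and set $t_0=R/\sqrt{2a}$. Then $1\le t_0=o(t)$. All estimates below are uniform in $s$.

Condition on $B_{t_0}=y\in U_R$. Then $B_v$ is normal with mean $vy/t_0$ and variance $\varsigma=v(t_0-v)/t_0$ in each coordinate. Let $k_\varsigma$ be the centered normal density with this variance. The mollified potential $V_\varepsilon=F_\varepsilon-\Delta F_\varepsilon$ satisfies
$$k_\varsigma*V_\varepsilon=k_\varsigma*F_\varepsilon-\sum_j\partial_jk_\varsigma*\partial_jF_\varepsilon.$$
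By Lemma 2.1 this is bounded on $U_R$ by $C\sqrt{\log t}\,(1+\varsigma^{-1/2})$, uniformly in $\varepsilon\le1$. Since $\int_0^{t_0}\varsigma^{-1/2}dv=\pi\sqrt{t_0}$, Jensen's inequality gives
$$\mathbb E_0\Big[\exp\int_0^{t_0}V_\varepsilon(B_v)\,dv\ \Big|\ B_{t_0}=y\Big]\ge e^{-Ct_0\sqrt{\log t}}.$$
Integrate against $k_{t_0}(y)P^R_{t-t_0}1(y)$ and let $\varepsilon\to0$. Lemma A.1 and the Markov property give
$$u(t,0)\ge(2\pi t_0)^{-d/2}\exp\Big\{-\frac{R^2}{2t_0}-Ct_0\sqrt{\log t}\Big\}\int_{U_R}P^R_{t-t_0}1\,dy.$$

By the spectral theorem, the integral is at least $e^{(t-t_0)\lambda(U_R)}\|g_{U_R}\|_1^2$. Nash's inequality $\|g\|_2^{1+2/d}\le C\|\nabla g\|_2\|g\|_1^{2/d}$ and (2.5) give $\|g_{U_R}\|_1\ge c(\log t)^{-d/4}$.

Finally, $\lambda(U_R)\sim a$, $\sqrt{\log t}=o(a)$ and $t_0a+R^2/2t_0=R\sqrt{2a}$. Hence
$$\log u(t,0)\ge t\lambda(U_R)-(1+o(1))R\sqrt{2a}-C\log t\ge tm(r)+tb\{Y_r(s)-\kappa s-o(1)\}.$$
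Take the supremum over $s$. ∎

*Proof of Theorems 1.1 and 1.2.* For $0<\kappa<1<\kappa'$, almost surely
$$\Psi_{r_t}(\kappa')-o(1)\le\Xi_t\le\Psi_{r_t}(\kappa)+o(1).$$
Theorem 1.1 follows from Proposition 2.7 on letting $\kappa,\kappa'\to1$.

Since $r_t$ is continuous and tends to infinity, (2.13) gives $\limsup\Xi_t/\log\log t=1$ and $\liminf\Xi_t/\log\log t\ge0$. By Theorem 1.1, $\Xi_t/\log\log t\to0$ in probability, hence almost surely along a subsequence. So the lower limit is $0$. ∎

**Remark 4.2 (sharpness of (1.2)).** Let $t_k=\exp(2^k)$ and
$$\gamma(x)=|x|^{-\alpha}+\sum_{k\ge1}b(t_k)^2e^{-|x|^2/t_k^6}.$$
The coefficients decrease geometrically. Splitting the sum at $t_k^4=|x|$ shows that (1.2) holds with $O$ in place of $o$.

Write $V=V_k+b(t_k)\eta(\cdot/t_k^3)$, where the smooth field $\eta$ has covariance $e^{-|x|^2}$ and is independent of $V_k$. The supremum of $|\eta(x/t_k^3)-\eta(0)|$ over $U_{t_k^2}$ tends to zero. Neither (3.1) nor Chen's law (1.3) uses (1.2), so we may restrict to paths that stay in this ball. Thus, in probability,
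$$t_k^{-1}\log u(t_k,0)=\Theta_k+b(t_k)\{\eta(0)+o(1)\},$$
where $\Theta_k$ depends only on $V_k$. Any limit law on the scale $b(t)$ therefore has characteristic function bounded in modulus by $e^{-\xi^2/2}$. This excludes the Gumbel law, whose characteristic function has squared modulus $\pi\xi/\sinh\pi\xi$.

## 5. Exact tails

In this section $V$ is self-similar and satisfies (H1) and (H2). Put $q=\sqrt{2I(h)}$ and $L=h^{3/2}$. Then $L\asymp q^{3\beta}$, so $q=o(L)$. Until the final step we write $V$ and $\Gamma$ for $V/\sigma$ and $\sigma^{-2}\Gamma$. Set
$$M=\sup\{\langle V,g^2\rangle:g\in W_0^{1,2}(Q_L),\ \|g\|=1\}.$$
By (2.1), assertion (1.4) is equivalent to
$$\mathbb P\{M>q\}\sim C_*L^dq^{d-1}e^{-q^2/2}.\tag{5.1}$$

### 5.1. The optimal potential

Write $f_y=f(\cdot-y)$. Define $W$ by $\langle W,f\rangle=\Gamma(\phi^2,f)$, and let
$$X(y)=\langle V,\phi_y^2\rangle,\qquad\varrho(y)=\mathbb EX(0)X(y)=\langle W,\phi_y^2\rangle.$$
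The field $V-X(y)W_y$ is independent of the standard normal variable $X(y)$.

The measure $\mu$ is absolutely continuous and $\phi$ is Schwartz. Hence $W$, $(1-\Delta)^{-1}W$ and $\varrho$ have bounded derivatives of all orders and vanish at infinity. For the same reason $\varrho(y)<1$ for $y\ne0$, and $-\nabla^2\varrho(0)=\Lambda$ is positive definite.

Polarization gives $\Gamma(fg,fg)\le\|f\|^2\|g\|^2$. The first and second variations at $\phi$ give
$$K\phi=T\phi=\phi,\qquad1-K-2T\ge0\ \text{ on }\phi^\perp.$$
Also $T\ge0$, and $K$ is compact because $(Kf,g)=\int Wfg$. Suppose $v\perp\phi$ and $Kv=v$. Then $Tv=0$, so $v=\sum c_j\partial_j\phi$ by (H2). Now $\sum c_ic_j\Lambda_{ij}=4(Tv,v)=0$ forces $v=0$. Therefore
$$1-K\ge c>0\quad\text{on }\phi^\perp.\tag{5.2}$$

For a distribution $f=F_f-\Delta F_f$ with $F_f$ tempered and $C^1$, set
$$\|f\|_*=\sup_x\frac{|F_f(x)|+|\nabla F_f(x)|}{1+|x|/L}.$$
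The following facts hold with constants independent of $L$. Translation by $y\in Q_{3L}$ changes this norm by at most a constant factor. We have $\|W_y\|_*\le C$, $\|W_y-W\|_*\le C|y|$, and
$$|\langle f,v^2\rangle|\le C\|f\|_*\int(1+|x|/L)(v^2+|\nabla v|^2)\,dx.\tag{5.3}$$
Testing against the derivatives of $\phi_y^2$ shows that
$$\|V-qW_{y_0}\|_*\le\eta q\quad\Longrightarrow\quad\|X-q\varrho(\cdot-y_0)\|_{C^2(Q_{3L})}\le C\eta q.\tag{5.4}$$
Lemma 2.1, applied on the balls $U_{2^kL}$, gives $\mathbb E\|V\|_*\le C\sqrt{\log L}$. So by Borell–TIS, for fixed $\eta>0$, large $q$ and all $y$,
$$\mathbb P\{\|V-X(y)W_y\|_*>\eta q/2\}\le e^{-c\eta^2q^2}.\tag{5.5}$$

Let $\Omega_\eta$ be the event that $\|V-qW_{y_0}\|_*\le\eta q$ for some $y_0\in Q_{L+q}$.

**Lemma 5.1.** *For each $\eta>0$ there is $c_\eta>0$ such that $\mathbb P(\{M>q\}\setminus\Omega_\eta)\le e^{-(1+c_\eta)q^2/2}$ for large $q$.*

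*Proof.* Call an event negligible if its probability obeys a bound of this form. Fix a small $\delta>0$, and recall that $\mathbb EM=o(q)$. By (H1), the test functions at distance at least $\delta$ from all $\pm\phi_y$ have variances bounded away from $1$. By Borell–TIS, the event that one of them has $\langle V,g^2\rangle>q$ is negligible.

Every other test function is within $2\delta$ of $\pm\phi_y$ for some $y$ in a fixed grid of $O(L^d)$ points of $Q_{L+q}$. For such $g$, the standard deviation of $\langle V,g^2-\phi_y^2\rangle$ is at most $4\delta$. The supremum of these differences exceeds $8\delta q$ with probability at most $e^{-(2+o(1))q^2}$. The event that $X(y)>(1+8\delta)q$ at some grid point is negligible as well.

Outside negligible events, $M>q$ thus implies $|X(y)-q|\le8\delta q$ at some grid point. By independence, the probability that this happens together with the event in (5.5) is at most
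$$CL^d\exp\{-(1-8\delta)^2q^2/2-c\eta^2q^2\}.$$
Choose $\delta$ so small that this is negligible and $8\delta\sup_y\|W_y\|_*\le\eta/2$. ∎

Define
$$E_y=\{\|V(\cdot+y)-qW\|_*\le\eta q,\ |\nabla X(y)|\le1\},\qquad w_q=\frac{\omega_d}{q^d\det\Lambda}.$$

**Lemma 5.2.** *Fix $0<\varepsilon<1$. For each sufficiently small $\eta$ there is $\eta'>0$ such that, for large $q$:*

(i) *$\int_{Q_{2L}}\mathbf 1_{E_y}\,dy\le(1+\varepsilon)w_q$ always;*

(ii) *$\int_{Q_{L+2q}}\mathbf 1_{E_y}\,dy\ge(1-\varepsilon)w_q$ on $\Omega_{\eta'}$.*

*Proof.* By (5.4) there is $\delta_0>0$ with the following property for all small $\eta$. If $y_0\in Q_{2L}$ and $\|V-qW_{y_0}\|_*\le C\eta q$, then on $y_0+U_{\delta_0}$ the function $X$ is strictly concave and
$$1-\varepsilon\le\frac{q^d\det\Lambda}{|\det\nabla^2X|}\le1+\varepsilon.$$
In particular $\nabla X$ is injective there.

If $E_{y_0}$ and $E_y$ both occur with $y_0,y\in Q_{2L}$, then (5.4) gives $\varrho(y-y_0)\ge1-C\eta$. For small $\eta$ this forces $|y-y_0|<\delta_0$. The change of variables $y\mapsto\nabla X(y)$ now proves (i).

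For (ii), choose $\delta<\delta_0$ such that $\|W_z-W\|_*\le\eta/2$ for $|z|\le\delta$. Let $y_0$ be given by $\Omega_{\eta'}$. If $\eta'$ is small, the norm condition in $E_y$ holds throughout $y_0+U_\delta$. Moreover, for $|p|\le1$, (5.4) shows that $X(y)-p\cdot(y-y_0)$ is larger at $y_0$ than on the boundary of this ball. It therefore has an interior maximum. So the image of the ball under $\nabla X$ contains the unit ball, and the same change of variables proves (ii). ∎

### 5.2. Expansion around the optimal potential

Define $\zeta_y\in\phi^\perp$ by $(\zeta_y,v)=\langle V(\cdot+y),\phi v\rangle$ for $v\in\phi^\perp$. The representation $V=F-\Delta F$ gives $\mathbb E\|\zeta_y\|^2<\infty$. The covariance operator of $\zeta_y$ is the restriction of $T$, which is therefore of trace class. The vector $\zeta_0$ is a function of $V-X(0)W$, and
$$\partial_jX(0)=-2(\zeta_0,\partial_j\phi).\tag{5.6}$$
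For a closed subspace $\mathcal E\subset\phi^\perp$, put
$$Z_y(\mathcal E)=\sup_{v\in\mathcal E}\{2(\zeta_y,v)-((1-K)v,v)\},\qquad Z_y=Z_y(\phi^\perp).$$

**Lemma 5.3.** *Fix $0<\varepsilon<1$ and a finite-dimensional space $\mathcal E\subset C_c^\infty\cap\phi^\perp$. For small $\eta$ and large $q$, the following hold on $E_y$.*

(i) *If $y\in Q_{2L}$ and $M>q$, then $q(q-X(y))\le(1+\varepsilon)Z_y+\varepsilon$.*

(ii) *If $y\in Q_{L-q}$ and $q(q-X(y))\le(1-\varepsilon)Z_y(\mathcal E)-\varepsilon$, then $M>q$.*

*Proof.* Put $\tilde V=V(\cdot+y)$. For $g=s\phi+v$ with $v\perp\phi$,
$$\langle\tilde V,g^2\rangle-q\|g\|^2=s^2(X(y)-q)+2s(\zeta_y,v)-q((1-K)v,v)+\langle\tilde V-qW,v^2\rangle.\tag{5.7}$$

In case (i), the left side is positive for some $g$ supported in $Q_{3L}$. Outside this cube $v=-s\phi$, which decays rapidly. By (5.3) and (5.2), the last term of (5.7) is at most
$$C\eta q(\|v\|^2+s^2q^{-3})\le\frac{\varepsilon q}{1+\varepsilon}((1-K)v,v)+\frac{\varepsilon s^2}q.$$
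Maximizing the resulting bound over $v$ gives
$$0<s^2\Big\{X(y)-q+\frac{(1+\varepsilon)Z_y+\varepsilon}q\Big\},$$
which proves (i).

In case (ii), let $v_0$ attain $Z_y(\mathcal E)$, so that $((1-K)v_0,v_0)=Z_y(\mathcal E)$. Take $s=1$ and $v=v_0/q$. By (5.3) and (5.2), the right side of (5.7) is at least
$$X(y)-q+(1-C\eta)Z_y(\mathcal E)/q\ge\varepsilon/q.$$
Multiply $g$ by $\chi(\cdot/q)$, where $\chi\in C_c^\infty(Q_1)$ equals $1$ near $0$. This alters $g$ only where $g=\phi$. Since $\|\tilde V\|_*\le Cq$ and $\phi$ is Schwartz, the left side of (5.7) changes by $O(q^{-2})$ and stays positive. The translate of the new function by $y$ is supported in $Q_L$, so $M>q$. ∎

*Proof of Theorem 1.3.* Put $\pi_q=(2\pi)^{-1/2}q^{-1}e^{-q^2/2}$ and
$$\mathcal J(\theta,\mathcal E)=\mathbb E\big[e^{\theta Z_0(\mathcal E)};\ |\nabla X(0)|\le1\big].$$
The variable $q(X(0)-q)$ has density $\pi_qe^{-z-z^2/2q^2}\le\pi_qe^{-z}$ and is independent of $\zeta_0$. Lemmas 5.2(ii) and 5.3(i), Fubini's theorem and stationarity give
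$$\begin{aligned}(1-\varepsilon)w_q\,\mathbb P(\{M>q\}\cap\Omega_{\eta'})&\le(L+2q)^d\,\mathbb P\{|\nabla X(0)|\le1,\ q(q-X(0))\le(1+\varepsilon)Z_0+\varepsilon\}\\&\le(L+2q)^d\pi_qe^\varepsilon\mathcal J(1+\varepsilon,\phi^\perp).\end{aligned}\tag{5.8}$$
Likewise, Lemmas 5.2(i) and 5.3(ii) give
$$\begin{aligned}(1+\varepsilon)w_q\,\mathbb P\{M>q\}&\ge(L-q)^d\,\mathbb P\big(E_0\cap\{q(q-X(0))\le(1-\varepsilon)Z_0(\mathcal E)-\varepsilon\}\big)\\&\ge(L-q)^d\pi_q\{e^{-\varepsilon}\mathcal J(1-\varepsilon,\mathcal E)-o(1)\}.\end{aligned}\tag{5.9}$$
For the last step, condition on $q(X(0)-q)=z$. For each fixed $z$, the norm condition in $E_0$ has conditional probability tending to one by (5.5). Then apply Fatou's lemma in $z$.

We now compute $\mathcal J$. Let $A=(1-K)^{-1/2}$ on $\phi^\perp$, so that $Z_0=\|A\zeta_0\|^2$. The eigenvalues $\nu_k$ of $2ATA$ are summable and lie in $[0,1]$. By (H2), exactly $d$ of them equal $1$, say $\nu_1,\dots,\nu_d$, and their eigenspace is spanned by the $A^{-1}\partial_j\phi$. In particular $\mathcal D=\prod_{k>d}(1-\nu_k)>0$.

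In an eigenbasis, $Z_0=\frac12\sum_k\nu_k\xi_k^2$ with independent standard normal $\xi_k$. By (5.6), $\nabla X(0)=\mathsf M(\xi_1,\dots,\xi_d)^{\mathsf T}$ for a matrix $\mathsf M$ with $\mathsf M\mathsf M^{\mathsf T}=\Lambda$. For $\theta$ near $1$, therefore,
$$\mathcal J(\theta,\phi^\perp)=\prod_{k>d}(1-\theta\nu_k)^{-1/2}\int_{|\mathsf Mz|\le1}(2\pi)^{-d/2}e^{(\theta-1)|z|^2/2}\,dz.$$
This is continuous at $\theta=1$, with value $\omega_d(2\pi)^{-d/2}(\mathcal D\det\Lambda)^{-1/2}$.

Let $q\to\infty$ in (5.8) and (5.9), using Lemma 5.1. Next let $\mathcal E$ increase to a dense subspace of $\phi^\perp$, so that $Z_0(\mathcal E)\uparrow Z_0$. Finally let $\varepsilon\to0$. This proves (5.1), and hence (1.4).

Return to the original normalization. Since $r_t^dN(m(r_t))\to1$ and $m(r_t)\sim a(t)$, formula (1.4) gives
$$I(m(r_t))=I(a(t))+\ell_t+o(1),\qquad\ell_t=\log\big[C_*2^{-d/2}b(t)^d(2d\log t)^{(d-1)/2}\big].$$
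Here $\ell_t=O(\log\log t)$, so Taylor's formula for $I^{-1}$ gives $m(r_t)=a(t)+b(t)(\ell_t+o(1))$. Substitute $b(t)=\beta d^{-1}(2d\sigma^2)^\beta(\log t)^{\beta-1}$ in $\ell_t$ and apply Theorems 1.1 and 1.2. This yields (1.5). ∎

Corollary 1.4 follows from Theorem 1.3 and Lemma A.2 below.

## Appendix

### A.1. The Brownian integral

Fix a realization with $S(U_R)=O(\sqrt{\log R})$. Let $V_\varepsilon$ and $F_\varepsilon$ be the convolutions of $V$ and $F$ with a smooth probability density supported in $U_\varepsilon$. By Itô's formula,
$$A_t^\varepsilon:=\int_0^tV_\varepsilon(B_s)\,ds=\int_0^tF_\varepsilon(B_s)\,ds-2F_\varepsilon(B_t)+2F_\varepsilon(B_0)+2\int_0^t\nabla F_\varepsilon(B_s)\cdot dB_s.$$
Define $A_t$ by the right side with $F$ in place of $F_\varepsilon$. Since $F_\varepsilon\to F$ locally in $C^1$, we have $A^\varepsilon_t\to A_t$ in $\mathbb P_x$-probability for all $x$ and $t$. So $A_t$ is a version of the integral constructed in [7, Lemma A.1].

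**Lemma A.1.** (i) *For $0\le\theta\le4$, $\ \mathbb E_x[e^{\theta A_t};\tau_R>t]\le\exp\{C(1+S(U_R))^2(1+t)\}$.*

(ii) *For all $x$ and $t$, $\ \mathbb E_x|e^{A_t^\varepsilon}-e^{A_t}|\to0$ as $\varepsilon\to0$.*

(iii) *$P^R_t$ is the self-adjoint semigroup of the form $\langle V,g^2\rangle-\frac12\|\nabla g\|_2^2$ on $W_0^{1,2}(U_R)$. For Lipschitz $\psi$,*
$$\|e^\psi P_t^Re^{-\psi}\|_{2\to2}\le\exp\{t\lambda_{V+|\nabla\psi|^2/2}(U_R)\}.$$

*Proof.* Before time $\tau_R$, the stochastic integral has quadratic variation at most $S(U_R)^2t$. The exponential martingale gives (i). The same bound holds for $A^\varepsilon$, $\varepsilon\le1$, with $S(U_{R+1})$. Decomposing over dyadic exit radii and using Cauchy–Schwarz gives $\sup_{\varepsilon\le1}\mathbb E_xe^{2A_t^\varepsilon}<\infty$. This proves (ii).

For $V_\varepsilon$, the first claim of (iii) is the classical Feynman–Kac formula. By (2.3), the forms converge in norm on $W_0^{1,2}(U_R)$ and are uniformly bounded above. Hence the semigroups converge, and (ii) identifies the limit. Finally, $w=e^\psi P_t^Rf$ satisfies
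$$\frac12\frac d{dt}\|w\|_2^2=\langle V,w^2\rangle-\frac12\|\nabla w\|_2^2+\frac12\int|\nabla\psi|^2w^2,$$
and Gronwall's inequality gives the norm bound. ∎

### A.2. Variations

We use the following result on the Choquard equation
$$-\Delta f+f=(|\cdot|^{-\alpha}*f^2)f\quad\text{on }\mathbb R^d,\qquad0<\alpha<2\wedge d.\tag{A.1}$$

*Equation (A.1) has a unique positive solution in $W^{1,2}(\mathbb R^d)$ up to translation. The kernel of its linearization*
$$v\mapsto-\Delta v+v-(|\cdot|^{-\alpha}*f^2)v-2f\,(|\cdot|^{-\alpha}*(fv))$$
*is spanned by $\partial_1f,\dots,\partial_df$.*

For $(d,\alpha)=(3,1)$ this is due to Lieb [18], Ma and Zhao [21] and Lenzmann [17]. The general statement is the case $p=2$ of [11, Theorems 1.2 and 1.3]. For $\alpha\le d-2$ it is also proved in [25]. Solutions of (A.1) are continuous, and the positive one is smooth and decays exponentially [23]. Differentiating $f=(1-\Delta)^{-1}[(|\cdot|^{-\alpha}*f^2)f]$ repeatedly shows that it is a Schwartz function.

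**Lemma A.2.** *Conditions (H1) and (H2) hold for the Riesz kernels and for white noise on $\mathbb R$. For $\gamma=\theta^2\delta_0$, we have $\sigma^2=3\theta^2/(8\sqrt2)$ and $C_*=\sqrt2/\pi$.*

*Proof.* Let $p=4d/(2d-\alpha)$, a subcritical Sobolev exponent larger than $2$. The form $\Gamma$ is bounded on $L^{p/2}$. For Riesz kernels this is the Hardy–Littlewood–Sobolev inequality, and for white noise $p/2=2$.

Let $g_n$ be a maximizing sequence for $\sigma^2$. It does not tend to zero in $L^p$. By Lions' lemma [20], after translating and passing to a subsequence, $g_n\rightharpoonup g\ne0$ in $\mathcal H$. Put $v_n=g_n-g$. By local compactness, $gv_n\to0$ strongly and $v_n^2\to0$ weakly in $L^{p/2}$. Hence
$$\sigma^2=\Gamma(g^2,g^2)+\lim\Gamma(v_n^2,v_n^2)\le\sigma^2\{\|g\|^4+(1-\|g\|^2)^2\}.$$
So $\|g\|=1$, the convergence is strong, and $g$ is a maximizer.

Both $g$ and $|g|$ solve $\phi-\frac12\Delta\phi=\sigma^{-2}(\gamma*\phi^2)\phi$. The strong maximum principle gives $|g|>0$, so $g$ has constant sign. For a Riesz kernel, the substitution $\phi(x)=cf(\sqrt2x)$ turns this equation into (A.1), and the form of $1-K-2T$ into a multiple of the form of its linearization. This gives (H1) and (H2).

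For white noise, the equation is an ordinary differential equation whose positive solution in $\mathcal H$ is $\phi=c\operatorname{sech}(\sqrt2x)$, up to translation. This gives (H1) and the value of $\sigma^2$. Here $K=T$. In the variable $y=\sqrt2x$, the equation $Kv=kv$ reads
$$v-v''=2k^{-1}\operatorname{sech}^2(y)\,v.$$
This is the Pöschl–Teller problem, with simple eigenvalues $k_l=2/(l(l+1))$, $l\ge1$. The value $k_1=1$ belongs to $\phi$ and $k_2=1/3$ belongs to $\phi'$, so (H2) holds. Moreover,
$$\mathcal D=\prod_{l\ge3}\frac{1-3k_l}{1-k_l}=\prod_{l\ge3}\frac{(l-2)(l+3)}{(l-1)(l+2)}=\frac15,\qquad\Lambda=\frac{8\int\operatorname{sech}^4\tanh^2}{\int\operatorname{sech}^4}=\frac85.$$
Therefore $C_*=\sqrt8/(2\pi)=\sqrt2/\pi$. ∎

For white noise, (1.4) thus reads $N(h)\sim\pi^{-1}\sqrt{2h}\,e^{-I(h)}$. After a change of normalization, this agrees with the formula obtained by Riccati methods in [22, 15].

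## References

[1] Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. *Ann. Math. Statist.* **35** 502–516.

[2] Biskup, M. and König, W. (2016). Eigenvalue order statistics for random Schrödinger operators with doubly-exponential tails. *Comm. Math. Phys.* **341** 179–218.

[3] Biskup, M., König, W. and dos Santos, R. S. (2018). Mass concentration and aging in the parabolic Anderson model with doubly-exponential tails. *Probab. Theory Related Fields* **171** 251–331.

[4] Cannizzaro, G., Labbé, C. and van Zuijlen, W. (2025). Top of the spectrum of discrete Anderson Hamiltonians with correlated Gaussian potentials. arXiv:2505.06051.

[5] Carmona, R. A. and Molchanov, S. A. (1995). Stationary parabolic Anderson model and intermittency. *Probab. Theory Related Fields* **102** 433–453.

[6] Chakraborty, P., Chen, X., Gao, B. and Tindel, S. (2020). Quenched asymptotics for a 1-d stochastic heat equation driven by a rough spatial noise. *Stochastic Process. Appl.* **130** 6689–6732.

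[7] Chen, X. (2014). Quenched asymptotics for Brownian motion in generalized Gaussian potential. *Ann. Probab.* **42** 576–622.

[8] Davies, E. B. (1989). *Heat Kernels and Spectral Theory*. Cambridge Univ. Press.

[9] Dumaz, L. and Labbé, C. (2020). Localization of the continuous Anderson Hamiltonian in 1-D. *Probab. Theory Related Fields* **176** 353–419.

[10] Ehrhard, A. (1983). Symétrisation dans l'espace de Gauss. *Math. Scand.* **53** 281–301.

[11] Fan, S., Li, G.-D. and Zhang, J. (2026). Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation. arXiv:2611.02980.

[12] Gärtner, J., König, W. and Molchanov, S. A. (2000). Almost sure asymptotics for the continuous parabolic Anderson model. *Probab. Theory Related Fields* **118** 547–573.

[13] van der Hofstad, R., Mörters, P. and Sidorova, N. (2008). Weak and almost sure limits for the parabolic Anderson model with heavy tailed potentials. *Ann. Appl. Probab.* **18** 2450–2494.

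[14] Hsu, Y.-S. and Labbé, C. (2021). Asymptotic of the smallest eigenvalues of the continuous Anderson Hamiltonian in $d\le3$. arXiv:2108.12230.

[15] Kim, K., Kim, U. and Yi, J. (2026). Limit theorems for the one-dimensional parabolic Anderson model with white noise potential. arXiv:2609.19971.

[16] König, W., Perkowski, N. and van Zuijlen, W. (2020). Longtime asymptotics of the two-dimensional parabolic Anderson model with white-noise potential. arXiv:2009.11611.

[17] Lenzmann, E. (2009). Uniqueness of ground states for pseudorelativistic Hartree equations. *Anal. PDE* **2** 1–27.

[18] Lieb, E. H. (1977). Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation. *Stud. Appl. Math.* **57** 93–105.

[19] Lifshits, M. A. (1995). *Gaussian Random Functions*. Kluwer.

[20] Lions, P.-L. (1984). The concentration-compactness principle in the calculus of variations. The locally compact case, part 2. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **1** 223–283.

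[21] Ma, L. and Zhao, L. (2010). Classification of positive solitary solutions of the nonlinear Choquard equation. *Arch. Ration. Mech. Anal.* **195** 455–467.

[22] McKean, H. P. (1994). A limit law for the ground state of Hill's equation. *J. Stat. Phys.* **74** 1227–1232.

[23] Moroz, V. and Van Schaftingen, J. (2013). Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics. *J. Funct. Anal.* **265** 153–184.

[24] Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. *Bell System Tech. J.* **41** 463–501.

[25] Xia, J., Zhang, C. and Zhang, X. (2026). Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy. arXiv:2611.05138.

[26] Zittartz, J. and Langer, J. S. (1966). Theory of bound states in a random potential. *Phys. Rev.* **148** 741–747.
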